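# Near-optimal standard imsets for chain graphs, and imsets of smallest degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashimura and Takemura constructed a standard imset for every chain graph and asked whether its number of non-zero entries and its degree can be reduced. We construct a standard imset that is optimal up to a factor $10n$ in the first measure and $n^2/4$ in the second, for every chain graph on $n$ vertices. Theirs can miss both optima by superpolynomial factors. For undirected graphs we determine the least number of non-zero entries up to a factor $O(\log n)$. We also characterize the chain graphs whose smallest degree equals the number of missing edges, and prove that the smallest degree for the $n$-cycle is $(n-2)(n-3)$.

## 1. Background and results

Let $N$ be a set of $n\ge2$ variables. Juxtaposition denotes union. An *imset* is an integer-valued function on the subsets of $N$, and $\delta_X$ is the indicator of the set $X$. For disjoint $A,B,K$ put
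$$\langle A,B|K\rangle=\delta_{ABK}+\delta_K-\delta_{AK}-\delta_{BK}.$$
This imset is *elementary* if $|A|=|B|=1$. An imset is *structural* (respectively *combinatorial*) if it is a non-negative real (respectively integer) combination of elementary imsets. Its *degree* is the sum of the coefficients, which equals $\sum_X\binom{|X|}2u(X)$. We write $\|u\|_0$ for the number of non-zero entries, and $v\preceq u$ if $u-v$ is combinatorial.

The model $M_u$ of a structural imset $u$ consists of the statements $A\perp B|K$ such that $ku-\langle A,B|K\rangle$ is structural for some positive integer $k$. The model $M_H$ of a chain graph $H$ consists of the statements such that $K$ separates $A$ from $B$ in the moral graph on the ancestral set $\operatorname{an}(ABK)$. For undirected graphs this is ordinary separation.

We say that $u$ *represents* $H$ if it is structural and $M_u=M_H$. It is *sharp* for $H$ if, in addition, it is combinatorial and $\langle A,B|K\rangle\preceq u$ for every statement of $M_H$. A rule $H\mapsto u_H$ is *standard* if:

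1. $u_H$ is sharp for $H$;
2. $u_H=u_{H'}$ exactly when $M_H=M_{H'}$, and the rule commutes with relabelling;
3. for an acyclic directed graph, $u_H$ is Studený's imset $\delta_N-\delta_\emptyset+\sum_i(\delta_{\operatorname{pa}(i)}-\delta_{i\operatorname{pa}(i)})$.

### Previous results

Studený [St] introduced standard imsets for acyclic directed and chordal graphs. These have the smallest possible degree.

The main theorem of Kashimura and Takemura [KT, Theorems 4.13, 4.18 and Corollary 4.14] gives a standard rule $H\mapsto\kappa_H$ for all chain graphs, by summing over minimal triangulations. In their Section 5 they ask for imsets with fewer non-zero entries and for imsets of smallest degree. They note that $\kappa_H$ has smallest degree for the 4-cycle, but not for longer cycles.

Later constructions [ACRS, HE] concern graphs with bidirected edges. For undirected components, Hu and Evans refer back to $\kappa_H$. I know of no subsequent improvement for undirected or chain graphs.

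### New results

**Theorem 1.** There is an explicit standard rule $H\mapsto s_H$, given in (6), such that for every chain graph $H$ and every imset $u$ representing $H$,
$$\deg s_H\le \tfrac{n^2}{4}\deg u,\qquad \|s_H\|_0\le 10n\,\|u\|_0 .$$
For $\kappa_H$, neither inequality holds with any polynomial factor.

Let $G$ be an undirected graph on $V$. A component of $G-S$ is *full* if every vertex of $S$ has a neighbour in it. The set $S$, possibly empty, is a *minimal separator* if it has at least two full components. Say that $X$ *exposes* $S$ if $X\supseteq S$ and $X$ misses every full component of $S$. Let $\tau(G)$ be the least size of a family of sets that together expose all minimal separators.

**Theorem 2.** Let $G$ be a non-complete undirected graph on $n$ vertices. Every imset representing $G$ has at least $\tau(G)+1$ positive entries. Some combinatorial imset representing $G$ has exactly $\tau(G)+1$ positive entries and at most $2\tau(G)\lceil\log_2n\rceil$ negative entries.

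In particular, there are planar graphs on $3k+2$ vertices for which every representing imset has more than $3^k$ non-zero entries.

The *closure graph* $G_L$ of a chain component $L$ is the underlying undirected graph on $L\cup\operatorname{pa}(L)$, with $\operatorname{pa}(L)$ made complete. An undirected graph is *prime* if no clique, including the empty one, disconnects it. The *atoms* of $H$ are the maximal prime induced subgraphs of its closure graphs. A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least five.

Let $d(H)$ be the smallest degree of an imset representing $H$. Let $\nu(H)$ be the number of non-adjacent pairs, and put $\varepsilon(H)=d(H)-\nu(H)$.

**Theorem 3.**

(a) For every chain graph, $\varepsilon(H)=\sum_G\varepsilon(G)$, summed over the atoms $G$. Every term is non-negative.

(b) $d(H)=\nu(H)$ if and only if all closure graphs of $H$ are weakly chordal. On this class an explicit standard rule attains the smallest degree.

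(c) For the cycle $C_n$, $n\ge4$, we have $d(C_n)=(n-2)(n-3)$. This is attained by a combinatorial imset.

(d) For every fixed $c$, approximating $d(G)$ within a factor $n^c$ for undirected graphs is NP-hard.

For example, (a) and (c) determine the smallest degree of every outerplanar graph. It is $\nu+\sum\binom{\ell-3}{2}$, summed over the atoms that are cycles of length $\ell\ge4$. We do not give an exact formula for arbitrary atoms. By (d), none is efficiently computable unless P = NP.

## 2. Basic tools

Imsets on a subset of $N$ are extended by zero. The identity
$$\langle A,BD|K\rangle=\langle A,D|K\rangle+\langle A,B|KD\rangle\tag{1}$$
shows that $\langle A,B|K\rangle$ is a sum of elementary imsets, one for each pair in $A\times B$. It also shows that shrinking $A$ or $B$ decreases this imset under $\preceq$.

By (1), every $M_u$ obeys the *semigraphoid rule*: $A\perp BD|K$ holds if and only if both $A\perp D|K$ and $A\perp B|KD$ hold. More generally, a statement belongs to $M_u$ whenever its imset is $\preceq$ a sum of imsets of statements of $M_u$.

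Let $E(H)$ be the set of elementary imsets of statements in $M_H$.

**Lemma 4.** An imset represents $H$ if and only if it is a combination of all members of $E(H)$ with strictly positive real coefficients. If an imset $v$ is a non-negative combination of them, then $M_v\subseteq M_H$.

*Proof.* Let $u$ represent $H$. By the definition of $M_u$, an elementary imset has a positive coefficient in some non-negative expansion of $u$ exactly when it lies in $E(H)$. Averaging expansions gives the stated form.

In particular, $\kappa_H$ has this form. Hence $k\kappa_H-v$ is structural for large $k$, so $M_v\subseteq M_H$. If all coefficients of $v$ are positive, then $kv-\kappa_H$ is also structural for large $k$, which gives equality. ∎

For an integer-valued set function $\varphi$, put $\varphi(u)=\sum_X\varphi(X)u(X)$. Call $\varphi$ a *test* for $H$ if its values on $E(H)$ lie in $\{0,1\}$ and are not all zero. It *detects* $e\in E(H)$ if $\varphi(e)=1$. Lemma 4 and integrality give the following principle.

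> **(T)** If $u$ represents $H$, then $\varphi(u)\ge1$ for every test $\varphi$. If $r$ tests detect pairwise disjoint subsets of $E(H)$, then $\deg u\ge r$.

For example, $m_{ab}(u)=\sum_{X\supseteq\{a,b\}}u(X)$ is the total coefficient of the imsets $\langle a,b|\cdot\rangle$ in any expansion of $u$. Thus $\deg u=\sum_{\{a,b\}}m_{ab}(u)$. For an undirected graph, $m_{ab}$ is a test for each non-edge, so $\varepsilon(G)\ge0$.

Define a linear map $r_W$ by $r_W\delta_X=\delta_{X\cap W}$. Then
$$r_W\langle A,B|K\rangle=\langle A\cap W,B\cap W\,|\,K\cap W\rangle.$$
Also write $[X,Y]=\langle X\setminus Y,Y\setminus X\,|\,X\cap Y\rangle$.

**Lemma 5 (gluing).** Let $A,B,K$ partition $X\cup Y$, and let $t=\langle A,B|K\rangle$. If $X\cap Y$ misses $A$ or misses $B$, then
$$t\preceq r_Xt+r_Yt+[X,Y].$$

*Proof.* Say $R=X\cap Y$ misses $B$. Put $P=AK$ and $Q=BK$, so that $P\cap R=R$ and $Q\cap R=K\cap R$. Expanding shows that the right side minus the left side is
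$$[P\cap X,P\cap Y]+[Q\cap X,Q\cap Y]-[K\cap X,K\cap Y].$$
The last two terms have the same conditioning set, and $K\subseteq Q$. Their difference is therefore combinatorial by (1). ∎

In an undirected graph on $V$, any separation $A\perp B|K$ can be enlarged, keeping $K$ fixed, until $ABK=V$. This only increases its imset. If $A,B\ne\emptyset$, we have the following fact.

> **(F)** $K$ contains a minimal separator $S$ all of whose components are full.

Indeed, choose $S\subseteq K$ inclusion-minimal with $G-S$ disconnected. If some $s\in S$ had no neighbour in some component, then $S\setminus s$ would also disconnect $G$.

## 3. The separator imset of an undirected graph

For a minimal separator $S$ of $G$ with full components $A_1,\dots,A_f$, where $f=f(S)$, put
$$e_S=\delta_{SA_1\cdots A_f}-\sum_{i=1}^f\delta_{SA_i}+(f-1)\delta_S=\sum_{i=2}^f\langle A_1\cdots A_{i-1},A_i|S\rangle .\tag{2}$$
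The first expression is symmetric in the $A_i$. By the second, shrinking or deleting any $A_i$ decreases the imset under $\preceq$. Define
$$t_G=\sum_{S\text{ a minimal separator of }G}e_S .$$

**Proposition 6.** The imset $t_G$ is sharp for $G$.

*Proof.* It is a sum of members of $E(G)$. By Lemma 4, it suffices to prove $t\preceq t_G$ for every separation $t=\langle A,B|K\rangle$ with $ABK=V$ and $A,B\neq\emptyset$. We use induction on $|V|$.

Choose $S\subseteq K$ by (F), with components $A_1,\dots,A_f$. Let $G_i$ be the graph induced on $V_i=SA_i$, with $S$ made complete. Since $S\subseteq K$, the restriction $r_{V_i}t$ is a separation of $G_i$. Repeated gluing and the induction hypothesis give
$$t\preceq e_S+\sum_i r_{V_i}t\preceq e_S+\sum_i t_{G_i}.$$

Let $T$ be a minimal separator of $G_i$. It meets $A_i$, because otherwise $G_i-T$ is connected. Hence $T\ne S$, and $T$ arises for only one $i$.

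A component of $G_i-T$ that misses $S$ is a component of $G-T$ with the same neighbourhood. At most one component $D$ of $G_i-T$ meets the clique $S$. If it exists, then $D\cup(V\setminus V_i)$ is a component of $G-T$, and its neighbourhood in $G$ contains that of $D$ in $G_i$. Both assertions hold because each $A_j$ with $j\ne i$ is connected and contains a neighbour of every vertex of $S$.

Thus distinct full components of $T$ in $G_i$ lie in distinct full components of $T$ in $G$. So $T$ is a minimal separator of $G$, and its term in $t_{G_i}$ is $\preceq$ its term in $t_G$. Consequently $e_S+\sum_it_{G_i}\preceq t_G$. ∎

The next lemma supplies the lower bounds.

**Lemma 7.** Let $F$ be the union of two or more full components of $S$. Let $\varphi_{S,F}(X)=1$ if $S\subseteq X\subseteq V\setminus F$, and $0$ otherwise. Then $\varphi_{S,F}$ is a test for $G$. It detects $\langle a,b|K\rangle\in E(G)$ exactly when $a,b\in F$ and $S\subseteq K\subseteq V\setminus F$.

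*Proof.* Evaluate $\varphi_{S,F}$ on $\langle a,b|K\rangle$. If $K$ meets $F$, all four terms vanish. If $a$ or $b$ lies outside $SF$, they cancel in pairs.

Suppose neither happens. If $a$ or $b$ lay in $S$, then $F\cup\{a,b\}$ would be connected and would avoid $K$, contradicting separation. So $a,b\in F$, and the value is $\varphi_{S,F}(K)$. The value 1 occurs for $K=S$ and $a,b$ in different components of $F$. ∎

Take $F=AB$ for two full components $A,B$. If the test detects $\langle a,b|K\rangle$, then $A$ and $B$ are the components of $G-K$ containing $a$ and $b$, and $S$ is their neighbourhood. These tests therefore detect disjoint sets. Since $\deg e_S=\sum_{i<j}|A_i||A_j|$, principle (T) yields
$$\sum_S\binom{f(S)}2\ \le\ d(G)\ \le\ \deg t_G\ \le\ \frac{|V|^2}4\sum_S\binom{f(S)}2 .\tag{3}$$

## 4. Reduction of chain graphs to atoms

The maximal prime subgraphs of an undirected graph have a running-intersection ordering that starts with any prescribed one. In this ordering each meets the union of its predecessors in a clique [Le].

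Order the chain components of $H$ topologically. Order the atoms of each $G_L$ as just described, starting with one that contains the clique $\operatorname{pa}(L)$. This lists all atoms as $G_1,\dots,G_m$, with vertex sets $V_1,\dots,V_m$. Put
$$U_i=V_1\cdots V_i,\qquad R_i=V_i\cap U_{i-1},\qquad D_i=V_i\setminus R_i .$$
Then $R_i$ is a clique of $G_i$, and the $D_i$ partition $N$. Define the combinatorial imset
$$b_H=\sum_i[U_{i-1},V_i]=\delta_N-\delta_\emptyset+\sum_i(\delta_{R_i}-\delta_{V_i}).$$
In this notation, [KT, Definition 4.12] reads
$$\kappa_H=b_H+\sum_iv_{G_i}.\tag{4}$$
Here $v_G$ is the sum of Studený's imsets of all minimal triangulations of $G$, and it represents $G$ [KT, Theorem 3.2]. It follows that $b_H$ does not depend on the ordering, that $b_H$ is a sum of members of $E(H)$, and that $E(G_i)\subseteq E(H)$.

**Proposition 8 (assembly).** Let $y_i$ represent $G_i$, and put $y=b_H+\sum_iy_i$.

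(i) $y$ represents $H$.

(ii) If every $y_i$ is sharp, so is $y$.

(iii) If $y_i=y_{G_i}$ for a rule $G\mapsto y_G$ that gives sharp imsets and commutes with relabelling, then $H\mapsto y$ is standard.

*Proof.* (i) By Lemma 4, both $y_i$ and $v_{G_i}$ are strictly positive combinations of $E(G_i)$. By (4), both $ky-\kappa_H$ and $k\kappa_H-y$ are structural for large $k$.

(ii) Take a statement $A\perp B|K$ of $M_H$, and let $W=\operatorname{an}(ABK)$. Enlarge $A,B$ so that $ABK=W$, keeping them separated in the moral graph on $W$. Put $t=\langle A,B|K\rangle$.

Choose the ordering so that $W=U_l$ for some $l$. For $i\le l$, the moral graph contains $G_i$. Hence $r_{V_i}t$ is a separation of $G_i$, and the clique $R_i$ misses $A$ or $B$. Repeated gluing gives
$$t\preceq\sum_{i\le l}\big([U_{i-1},V_i]+r_{V_i}t\big)\preceq y.$$

(iii) We first show that equivalent chain graphs have the same non-complete atoms. Equivalent chain graphs are joined by a sequence of feasible mergings and their inverses ([Fr, SRS]; see [KT, Section 4.3]). A feasible merging makes all arrows from a component $L$ to a component $L'$ undirected. It requires that $\operatorname{pa}(L')\cap L$ be a non-empty clique, each vertex of which is a child of every vertex of $\operatorname{pa}(L')\setminus L$.

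The merged component has parent set $\operatorname{pa}(L)$. Its closure graph is $G_L\cup G_{L'}$, where the two parts intersect in their common clique $\operatorname{pa}(L')$. Each non-complete prime induced subgraph of this union lies in exactly one part. The other closure graphs do not change. So the non-complete atoms are preserved.

Complete atoms have $y_G=v_G=0$. Since $\kappa_H$ depends only on $M_H$, equation (4) now shows the same for $b_H$, and hence for $y$. Conversely, $y$ determines $M_H$ by (i). The construction commutes with relabelling. For an acyclic directed graph all closure graphs are complete, so $y=b_H$ is Studený's imset. ∎

There is a converse. For an atom $G_i$ of $G_L$, write $P=\operatorname{pa}(L)$ and put
$$\pi_i=r_{V_i}-r_{V_i\cap P}.$$

**Proposition 9 (projection).** If $u$ represents $H$, then $\pi_iu$ represents $G_i$. Its degree is the sum of $m_{ab}(u)$ over the non-edges $ab$ of $G_i$.

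*Proof.* Let $e=\langle a,b|K\rangle\in E(H)$. If $\{a,b\}\not\subseteq V_i$, then $\pi_ie=0$.

Suppose $a,b\in V_i\cap P$. Then $K\cap L=\emptyset$, because otherwise moralization joins $a$ to $b$. So the two restrictions of $e$ coincide, and again $\pi_ie=0$.

In the remaining case $a,b\in V_i$ and one of them lies in $L$. The relevant moral graph then contains $G_i$. Hence $ab$ is a non-edge of $G_i$, and $\pi_ie=\langle a,b|K\cap V_i\rangle\in E(G_i)$.

Finally, $\pi_i$ fixes each member of $E(G_i)\subseteq E(H)$. Both assertions follow from Lemma 4. ∎

**Proof of Theorem 3(a).** For a pair $\{a,b\}$, let $i$ be least with $\{a,b\}\subseteq U_i$. There are two kinds of pairs.

- If $\{a,b\}\not\subseteq V_i$, the pair has one end in $U_{i-1}\setminus V_i$ and one in $D_i$. There are exactly $\deg b_H$ such pairs. Each occurs in an elementary summand of $b_H$, which lies in $E(H)$. So the pair is non-adjacent, and $m_{ab}$ is a test.
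- If $\{a,b\}\subseteq V_i$, the pair is not contained in $R_i\supseteq V_i\cap P$. So it is adjacent in $H$ exactly when it is adjacent in $G_i$.

A non-edge of any atom $G_j$ is not contained in the clique $R_j$. It is therefore of the second kind, with $i=j$. It follows that
$$\nu(H)=\deg b_H+\sum_i\nu(G_i).$$
Summing $m_{ab}(u)$ over all pairs and using Proposition 9 gives $\deg u\ge\deg b_H+\sum_id(G_i)$ for every representing $u$. Proposition 8(i) shows that this bound is attained. Thus
$$d(H)=\deg b_H+\sum_id(G_i).\tag{5}$$
Subtract the two displayed identities. ∎

## 5. Proof of Theorem 1

Define
$$s_H=b_H+\sum_{i=1}^m t_{G_i}.\tag{6}$$
This rule is standard by Propositions 6 and 8. The degree bound follows from (3) and (5).

**The number of entries.** Let $u$ represent $H$. If $u=0$, the degree bound gives $s_H=0$, so assume $u\ne0$.

Fix a non-complete atom $G_i$. Apply Lemma 7 with $F$ the union of all full components. By Proposition 9 and (T), each minimal separator $S$ of $G_i$ is exposed by a set $Y$ in the support of $\pi_iu$. This support has at most $2\|u\|_0$ members.

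The full components of $S$ are components of $G_i-Y$, and each of them determines $S$. Since $R_i$ is a clique and $D_i\ne\emptyset$, the graph $G_i-Y$ has at most $|D_i|+1\le2|D_i|$ components. Hence
$$\sum_Sf(S)\le4|D_i|\,\|u\|_0 .$$
Each $e_S$ has $f(S)+2\le 2f(S)$ non-zero entries. Also $\|b_H\|_0\le2n$, because $R_1=\emptyset$ and at most $n$ of the $D_i$ are non-empty. Therefore
$$\|s_H\|_0\le2n+8n\|u\|_0\le10n\|u\|_0.$$

**The degree of $\kappa_H$.** The cycle $C_n$ is prime. It has $\frac1{n-1}\binom{2n-4}{n-2}$ minimal triangulations, each with $\binom{n-2}2$ non-edges. So $\deg\kappa_{C_n}$ grows exponentially, whereas $d(C_n)=O(n^4)$ already by (3).

**The number of entries of $\kappa_H$.** We use the gap between the numbers of potential maximal cliques and of minimal separators (compare Korhonen [Ko]). Two known facts are needed.

- A set $\Omega$ is a maximal clique of some minimal triangulation of $G$ if and only if it has no full component and every two non-adjacent vertices of $\Omega$ have neighbours in a common component of $G-\Omega$ [BT].
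- Minimal separators of a minimal triangulation of $G$ are minimal separators of $G$ [PS].

Studený's imset of a chordal graph is $\delta_V$, minus the indicators of its maximal cliques, plus positive multiples of those of its minimal separators. So $v_G(\Omega)<0$ for every such $\Omega\ne V$.

Let $G$ be the complete graph on $k\ge3$ *branch vertices*, with every edge subdivided once. It is prime, so $\kappa_G=v_G$, and $n=k+\binom k2$.

Partition the branch vertices into $Z,A_1,A_2,A_3$, with the $A_i$ non-empty. Let $\Omega$ consist of $Z$ and the subdivision vertices joining different $A_i$. No component of $G-\Omega$ is full. Each vertex of $\Omega$ has neighbours in at least two of the three components containing the $A_i$, so the criterion applies. The set $\Omega$ determines the partition up to the order of the $A_i$. Therefore
$$\|\kappa_G\|_0\ge(4^k-3^{k+1})/6.$$

Now let $S$ be a minimal separator with full components $A,B$. If one of them contains no branch vertex, then $S$ is the neighbourhood of a subdivision vertex. Otherwise every branch vertex lies in $A$, $B$ or $S$. If one did not, the subdivision vertex joining it to a branch vertex of $A$ would lie in $S$ without having a neighbour in $B$.

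This three-way partition of the branch vertices determines $S$. So there are at most $3^k+n$ minimal separators, and $\|s_G\|_0\le(n+2)(3^k+n)$. The ratio $\|\kappa_G\|_0/\|s_G\|_0$ is superpolynomial in $n$. ∎

**Remark.** We do not claim that $\deg s_H\le\deg\kappa_H$ for every graph. To obtain that as well, choose on each atom whichever of $t_G$ and $v_G$ has smaller degree, taking $t_G$ in a tie. By Proposition 8 this is a standard rule, and its degree is at most $\min(\deg s_H,\deg\kappa_H)$.

## 6. Proof of Theorem 2

**Lower bound.** Let $u$ represent $G$. By Lemma 7 and (T), every minimal separator is exposed by a set $X$ with $u(X)>0$. Since $G$ is not complete, the function $\delta_V$ is a test, so $u(V)>0$. The set $V$ exposes no minimal separator. This gives $\tau(G)+1$ positive entries.

**Construction.** Let $\mathcal X$ be an exposing family of size $\tau(G)$, and put $\ell=\lceil\log_2n\rceil$. For each $X\in\mathcal X$, label the components of $G-X$ by distinct binary strings of length $\ell$. Let $A_{X,p}$ and $B_{X,p}$ be the unions of the components whose $p$-th bit is 0 and 1, respectively. Put
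$$u=\sum_{X\in\mathcal X}\sum_{p=1}^{\ell}\langle A_{X,p},B_{X,p}|X\rangle .$$
Its positive entries lie in $\mathcal X\cup\{V\}$, and it has at most $2\ell\tau(G)$ negative entries. Lemma 4 gives $M_u\subseteq M_G$. We prove the reverse inclusion. All statements below refer to $M_u$.

Fix $X\in\mathcal X$, and consider the sets $Y\subseteq V\setminus X$ satisfying $Y\perp V\setminus XY\,|\,X$. They are closed under complementation in $V\setminus X$. They are also closed under intersection. Indeed, for two such sets $Y,Z$ the semigraphoid rule gives
$$Y\cap Z\perp Y\setminus Z\,|\,X\qquad\text{and}\qquad Y\cap Z\perp V\setminus XY\,|\,X(Y\setminus Z),$$
and these combine to give the statement for $Y\cap Z$. Consequently
$$A\perp V\setminus XA\,|\,X\quad\text{for every component }A\text{ of }G-X.\tag{7}$$

We now prove, by induction on $|S|$, that $A\perp V\setminus SA\,|\,S$ for every minimal separator $S$ and every full component $A$ of $S$.

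Let $D_1,\dots,D_r$ be the non-full components of $G-S$. The neighbourhood of $D_j$ is a proper subset of $S$. It is a minimal separator, since both $D_j$ and the component containing $A$ are full for it. The induction hypothesis and the semigraphoid rule give $A\perp D_j\,|\,SD_1\cdots D_{j-1}$ for each $j$. Hence $A\perp D_1\cdots D_r\,|\,S$.

Choose $X\in\mathcal X$ exposing $S$. Then $X\setminus S\subseteq D_1\cdots D_r$, so $A\perp X\setminus S\,|\,S$. Combining this with (7) completes the induction.

By (2), $t_G$ is now a sum of imsets of statements of $M_u$. Proposition 6 gives $M_G\subseteq M_u$.

**The example.** Join two vertices by $k\ge2$ internally disjoint paths, each with three inner vertices. Choosing one inner vertex on each path gives $3^k$ minimal separators. Each is exposed only by itself, so $\tau\ge3^k$. ∎

## 7. The smallest degree

### 7.1 Cycles: proof of Theorem 3(c)

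Number the vertices of $C_n$ as $1,\dots,n$ in cyclic order. Write $i..j$ for the set $\{i,\dots,j\}$.

**Upper bound.** Put $z_3=0$ and, for $k\ge4$,
$$z_k=z_{k-1}+\langle k,\ 2..(k-2)\,|\,\{1,k-1\}\rangle+\sum_{j=2}^{k-2}\langle1,k-1\,|\,\{j,k\}\rangle .$$
Step $k$ adds $2(k-3)$ to the degree, so $\deg z_n=(n-2)(n-3)$.

We show by induction that $z_k$ represents $C_k$. Every separation of $C_{k-1}$ holds in $C_k$, and so do the new summands. Hence $M_{z_k}\subseteq M_{C_k}$.

Let $G'$ be $C_k$ with the chord $\{1,k-1\}$ added. Apply Lemma 5 with $X=1..(k-1)$ and the triangle $Y=\{1,k-1,k\}$. A separation of $G'$ restricts on $X$ to a separation of $C_{k-1}$, and its imset restricts on $Y$ to zero. Moreover, $[X,Y]$ is the middle term of $z_k$. So $M_{G'}\subseteq M_{z_k}$.

By Proposition 6, it remains to obtain $A\perp B|S$ for each non-adjacent pair $S$, where $A,B$ are the two arcs of $C_k-S$. If $k\notin S$, this statement holds in $G'$. If $S=\{j,k\}$, take $1\in A$ and $k-1\in B$. By (1),
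$$\langle A,B|S\rangle=\langle1,k-1|S\rangle+\langle1,B\setminus\{k-1\}\,|\,S\cup\{k-1\}\rangle+\langle A\setminus\{1\},B\,|\,S\cup\{1\}\rangle .$$
The first term is a summand of $z_k$. The other two hold in $G'$, because they condition on an end of the chord. This completes the induction.

**Lower bound.** Lemma 7 gives $n(n-3)/2$ tests, one for each non-adjacent pair $S$. The test for $S$ detects only imsets with conditioning set $S$. We construct $\binom{n-3}2$ further tests.

For $2\le i$ and $i+2\le j\le n-1$, cut the cycle into five non-empty arcs
$$P_1=1..(i-1),\quad P_2=\{i\},\quad P_3=(i+1)..(j-1),\quad P_4=\{j\},\quad P_5=(j+1)..n .$$
Let $\psi_{ij}(X)=1$ if $X$ meets all five arcs, and $0$ otherwise.

Take $e=\langle a,b|K\rangle\in E(C_n)$ with $a<b$. If $K$ meets the arc containing $a$ or the arc containing $b$, the terms of $\psi_{ij}(e)$ cancel in pairs. Otherwise those two arcs are distinct and not cyclically consecutive, since $K$ separates $a$ from $b$. In that case $\psi_{ij}(e)$ is 1 if $K$ meets each of the other three arcs, and 0 otherwise.

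The value 1 occurs for $a\in P_1$, $b\in P_3$ and $K=P_2P_4P_5$. So $\psi_{ij}$ is a test, and it detects only imsets with $|K|\ge3$.

It remains to show that a detected $e$ determines $(i,j)$. Split $K$ into the parts $K^-$, $K^0$, $K^+$ lying below $a$, between $a$ and $b$, and above $b$. The five possibilities are as follows.

| arcs of $a,b$ | $K^-$ | size of $K^0$ | $K^+$ | $i$ | $j$ |
|---|---|---|---|---|---|
| $P_1,P_3$ | empty | $1$ | non-empty | $\min K^0$ | $\min K^+$ |
| $P_1,P_4$ | empty | $\ge2$ | non-empty | $\min K^0$ | $b$ |
| $P_2,P_4$ | non-empty | $\ge1$ | non-empty | $a$ | $b$ |
| $P_2,P_5$ | non-empty | $\ge2$ | empty | $a$ | $\max K^0$ |
| $P_3,P_5$ | non-empty | $1$ | empty | $\max K^-$ | $\max K^0$ |

The three columns describing $K$ depend only on $e$, and they identify the row. The last two columns then recover $(i,j)$. All our tests therefore detect pairwise disjoint sets, and (T) gives
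$$d(C_n)\ge\frac{n(n-3)}2+\binom{n-3}2=(n-2)(n-3).\qquad∎$$

### 7.2 Weakly chordal graphs: proof of Theorem 3(b)

**Necessity.** Applying part (a) to $H$ and to its closure graphs gives $\varepsilon(H)=\sum_L\varepsilon(G_L)$. So it suffices to show that $\varepsilon(G)>0$ for an undirected graph $G$ that is not weakly chordal.

For $W\subseteq V$, the map $r_W$ sends each member of $E(G)$ to zero or to a member of $E(G[W])$. Every member of $E(G[W])$ is obtained, as one sees by adding $V\setminus W$ to its conditioning set. Hence $r_Wu$ represents $G[W]$ whenever $u$ represents $G$. The map preserves $m_{ab}$ for $a,b\in W$, and every other non-edge has $m_{ab}(u)\ge1$. Thus $\varepsilon(G)\ge\varepsilon(G[W])$.

For $k\ge5$, part (c) gives $\varepsilon(C_k)=\binom{k-3}2>0$.

In the complement of $C_k$, deleting all vertices except $i-1,i,i+1$ (modulo $k$) leaves two full components, $\{i\}$ and $\{i-1,i+1\}$. Lemma 7 gives $k$ tests, which detect imsets with $k$ different conditioning sets of size $k-3$. The indicator of the whole vertex set is a further test, and it detects only conditioning sets of size $k-2$. So the smallest degree is at least $k+1$, while there are only $k$ non-edges. This proves necessity.

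**Sufficiency.** A *two-pair* is a non-adjacent pair such that every induced path joining it has length two. Equivalently, the common neighbours of the two vertices separate them. We use three known facts about a weakly chordal graph $G$.

- **(W1)** If $G$ is not complete, it has a two-pair [HHM].
- **(W2)** Joining a two-pair by an edge preserves weak chordality [SS].
- **(W3)** Let $T$ be inclusion-maximal such that the complement of $G[T]$ is connected and the set $\Gamma(T)$ of common neighbours of $T$ is not a clique. Then every induced path in $G-T$ with ends in $\Gamma(T)$ lies in $\Gamma(T)$ [TV, Lemma 2.4].

These imply that *every minimal separator $S$ that is not a clique contains a two-pair of $G$*, a fact that goes back in essence to [HHM]. To see it, take non-adjacent $x,y\in S$. Shortest $x$–$y$ paths through two full components form an induced cycle, so both have length two. Their middle vertices are non-adjacent, and the common neighbours of these two vertices lie in $S$ and include $x,y$.

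Extend these two vertices to a set $T$ as in (W3). Then $\Gamma(T)\subseteq S$, and $G[\Gamma(T)]$ has a two-pair by (W1). An induced path of $G$ joining that pair either meets $T$ or lies in $\Gamma(T)$. In both cases it has length two, as required.

For an imset $u$ put
$$\hat u(Z)=\sum_{X\cap Z=\emptyset}u(X).$$
By Möbius inversion, $u\mapsto\hat u$ is a bijection on imsets. The transform of $\langle A,B|K\rangle$ is the indicator of the sets $Z$ that miss $K$ and meet both $A$ and $B$.

Let $c_G(Z)$ be the number of components of $G[Z]$, and define $w_G$ by
$$\hat w_G(Z)=\max\{c_G(Z)-1,\,0\}.$$
We claim that, for weakly chordal $G$, the imset $w_G$ is sharp and has degree $\nu(G)$.

Let $\{a,b\}$ be a two-pair with set of common neighbours $J$. Adding the edge $ab$ merges two components of $G[Z]$ exactly when $a,b\in Z$ and $Z\cap J=\emptyset$. Hence
$$w_G=w_{G+ab}+\langle a,b|J\rangle.\tag{8}$$
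For a complete graph $w_G=0$. By (W1), (W2) and (8), $w_G$ is a sum of exactly $\nu(G)$ members of $E(G)$.

It remains to prove $t\preceq w_G$ for each separation $t=\langle A,B|K\rangle$ with $ABK=V$ and $A,B\ne\emptyset$. We use induction on $|V|+\nu(G)$. Choose $S\subseteq K$ by (F).

If $S$ is not a clique, it contains a two-pair $\{a,b\}$. Then $t$ is still a separation of $G+ab$, and $t\preceq w_{G+ab}\preceq w_G$.

If $S$ is a clique, take a component $D$ of $G-S$, and put $X=SD$ and $Y=V\setminus D$. The number $c_G(Z\cap X)+c_G(Z\cap Y)$ equals $c_G(Z)+1$ if $Z$ meets $S$, and equals $c_G(Z)$ otherwise. Comparing transforms gives
$$w_G=w_{G[X]}+w_{G[Y]}+[X,Y].$$
Lemma 5 and the induction hypothesis now give $t\preceq w_G$. This proves the claim.

If all closure graphs of $H$ are weakly chordal, so are all atoms. By Proposition 8,
$$H\longmapsto b_H+\sum_iw_{G_i}$$
is a standard rule on this class. Its degree is $\deg b_H+\sum_i\nu(G_i)=\nu(H)$. ∎

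### 7.3 Hardness: proof of Theorem 3(d)

Let $\sigma(G)$ be the number of minimal separators. By (3), $\sigma(G)\le d(G)\le n^4\sigma(G)$. We use edge amplification, in the manner of the hardness results for counting minimal separators in [GGL].

Take a graph with $p$ vertices, $q\ge1$ edges and maximum cut size $\mu$. Replace each edge by $k=p^2$ internally disjoint paths of length three. Add two poles, each joined to every original vertex by its own path of length two. Call the result $G$. Its *core* consists of the $3p+2$ vertices that are not interior to a path of length three.

Given a maximum cut, assign one pole to each side. Delete the middle vertex of each length-two path from a pole to the opposite side. Also delete one inner vertex of each length-three path crossing the cut. Two full components remain, so $\sigma(G)\ge2^{k\mu}$.

Conversely, let $S$ have full components $A,B$. At most $3kq$ separators have a full component that misses the core. For any other $S$, record whether each core vertex lies in $A$, in $B$, in $S$ or elsewhere.

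Suppose that an inner vertex of a length-three path belongs to $S$. Its two neighbours lie in $A$ and $B$. Since both components meet the core, the two ends of the path also lie in $A$ and $B$. There are at most $k\mu$ paths with such ends, and $S$ contains exactly one inner vertex of each. Hence
$$\sigma(G)\le4^{3p+2}\,2^{k\mu}+3kq.$$

Thus $\log_2d(G)=p^2\mu+O(p)$, while $n$ is polynomial in $p$. For large $p$, an approximation of $d(G)$ within a factor $n^c$ determines $\mu$. Computing $\mu$ is NP-hard. ∎
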